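\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\absys}{absys}
\def\XX{\mathcal{X}}
\def\Hy{\mathcal{H}}
\def\G{\mathrm{G}}
\def\T{\mathrm{T}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\An{\mathrm{A}}
\def\Bn{\mathrm{B}}
\def\Dn{\mathrm{D}}
\def\En{\mathrm{E}}
\def\eps{\varepsilon}

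\begin{document}
\title[Flat tori and $k$-dimensional systoles]{Flat tori and $k$-dimensional systoles in congruence coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that along congruence coverings of a compact arithmetic manifold the absolute $k$-dimensional systole is comparable to the $k$-th power of the logarithm of the degree, for all $k$ up to a rank $r_*$ read off from the Tits index. For an irreducible symmetric space, $r_*$ equals the real rank $r$ whenever the defining group is an inner form, and for all lattices outside an explicit list of spaces. In these cases we confirm the growth predicted by Gromov. They include lattices defined by division algebras, for which oscillation had been expected. For every compact arithmetic manifold we also find a tower in which the systoles of dimension $k\le r$ grow more slowly than any power of the degree.
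\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\XX$ be a symmetric space of non-compact type and real rank $r$. Good examples to keep in mind are $\SL_n(\R)/\SO(n)$, a bounded symmetric domain, and a product of hyperbolic planes. Let $M=\Gamma\backslash\XX$ be a compact irreducible arithmetic manifold, defined by an algebraic group $\G$ over a number field $K$, and let $\{M_i\to M\}$ be regular congruence coverings of degrees $d_i\to\infty$. The \emph{absolute $k$-dimensional systole} $\absys_k(M_i)$ is the infimal $k$-volume of a subpolyhedron of $M_i$ that no homotopy pushes into dimension $k-1$. Gromov suggested that it should grow polylogarithmically in $d_i$ for $k\le r$, and as a power of $d_i$ for $k>r$ \cite[pp.~338--339]{Gro}.

Belolipetsky and Weinberger \cite{BW} proved the second half of this prediction. For $k\le r$ they obtained the lower bound $\log^k(d_i)$, and they matched it from above for $k\le\max\{1,r_1\}$, where the \emph{strongly orthogonal rank} $r_1$ counts commuting $K$-subgroups of type $\An_1$ in $\G$. For the remaining $k\le r$ their upper bound is a power of $d_i$. Reasoning from the typical size of regulators, they expected that in this intermediate range the systole may oscillate between the two bounds. Later work of Fr\k{a}czyk and Lowe \cite{FL24,FL26} gives linear lower bounds in small codimension. We know of no earlier improvement in the intermediate range.

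We replace $r_1$ by the \emph{orbital rank} $r_*$ of $M$. The Galois group of $K$ acts on the Dynkin diagram of $\G$. For an archimedean place $v$, count the orbits that contain a circled vertex of the Tits index of $\G$ over $K_v$. Then $r_*$ is the largest of these numbers. It always satisfies $\max\{1,r_1\}\le r_*\le r$.

\begin{main}\label{thmA}
Let $M$ be a compact irreducible arithmetic manifold of orbital rank $r_*$, and let $\{M_i\to M\}$ be regular congruence coverings of degrees $d_i\to\infty$. Then
$$\absys_k(M_i)\asymp\log^k(d_i)\qquad\text{for }1\le k\le r_*.$$
\end{main}

When $\XX$ is irreducible, the equality $r_*=r$ fails only in the cases of Table~\ref{table}.

\begin{maincor}\label{corB}
Suppose that $\XX$ is irreducible. Suppose also that either $\G$ is an inner form, or $\XX$ is not the symmetric space of one of the groups
\begin{gather*}
\SL_n(\R),\ \SL_n(\C),\ \SL_n(\HH)\ \ (n\ge3),\qquad \SO(n,n),\ \SO(2n,\C)\ \ (n\ge4),\\
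\SO(5,3),\quad \En_{6(6)},\quad \En_{6(-26)},\quad \En_6(\C).
\end{gather*}
Then Gromov's prediction holds: $\absys_k(M_i)\asymp\log^k(d_i)$ for all $1\le k\le r$, while $\absys_k(M_i)$ is bounded below by a positive power of $d_i$ for $r<k\le\dim M$.
\end{maincor}

This covers all compact arithmetic quotients of irreducible Hermitian symmetric spaces. It also covers the cocompact lattices in $\SL_n(\R)$ defined by division algebras over $\Q$. For these, when $n$ is an odd prime, $r_1=0$ and the order of growth was known only for $k=1$ among the dimensions $k\le r=n-1$. We now have it for all of them, and there is no oscillation.

Our second theorem has no restriction on $M$. It shows that $k>r$ is exactly the range in which power growth holds along all sequences of regular congruence coverings.

\begin{main}\label{thmC}
Every compact irreducible arithmetic manifold $M$ of real rank $r$ has a cofinal tower of principal congruence coverings such that, for some $C>0$,
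$$\absys_k(M_i)\le(\log d_i)^{C\log\log\log d_i}\qquad\text{for }1\le k\le r.$$
\end{main}

We neither prove nor disprove Gromov's prediction in the range $r_*<k\le r$ in general. It remains open, for instance, for $k=2$ and $\XX=\Hy^2\times\Hy^2$. In Section~\ref{rem:barrier} we describe an obstruction to extending our construction to such cases.

The proof of Theorem~\ref{thmA} produces flat tori from number fields that vary with the level. It starts from the polynomials $\prod(x-a_j)\pm1$ of Cassels \cite{Cas} and Ankeny--Brauer--Chowla \cite{ABC}. These have been used to construct small periodic torus orbits in the space of lattices \cite{ELMV,Sha}; for recent work on the shapes of periodic tori see \cite{DGL}. If $\theta$ is a root and the $a_j$ are congruent modulo $N$, then the units $(\theta-a_i)/(\theta-a_j)$ are congruent to $1$ modulo $N$. In Sections~\ref{sec:rank} and~\ref{sec:units} we extend this construction to all Dynkin types, with prescribed local behavior. In Section~\ref{sec:embed} we embed the resulting tori in $\G$ so that the units land in a congruence subgroup. This is an integral refinement of the local-global principle for maximal tori \cite{Kot,PR10,Lee}. The theorems are proved in Section~\ref{sec:absys}. The levels in Theorem~\ref{thmC} come from Prachar's argument on shifted primes, as used in \cite{APR} and extended to number fields by Grantham \cite{Gra}.

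\subsection*{Notation}
We write $\Sigma_F$ for the absolute Galois group of a field $F$, and $c_v$ for complex conjugation at a real place $v$. The Hamilton quaternions are denoted by $\HH$. Real Lie groups are named up to local isomorphism. Implied constants never depend on the level or on the covering.

\section{Preliminaries}\label{sec:prelim}

Our general reference for algebraic groups over number fields is \cite{PlR}.

\subsection{Congruence coverings}\label{sec:cong}
Let $\G$ be an absolutely almost simple, simply connected group over a number field $K$ with ring of integers $\cO$. Assume that $\G(K\otimes_\Q\R)$ is non-compact, and let $\XX$ be its symmetric space. A fixed $K$-embedding of $\G$ in a general linear group defines $\G(\cO)$. Let $\Gamma\le\G(\cO)$ be torsion-free of finite index, with $M=\Gamma\backslash\XX$ compact. Every compact irreducible arithmetic manifold has a finite covering of this form, and passing to it affects only the constants below.

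For an integer $N\ge2$ let $\Gamma(N)$ be the kernel of reduction modulo $N$. A covering of $M$ is \emph{congruence} if its group contains some $\Gamma(N)$. Strong approximation gives $\log[\Gamma:\Gamma(N)]\asymp\log N$ for large $N$. We use Lubotzky's \emph{level versus index} lemma (\cite[Proposition~6.1.2]{LS}, \cite[Lemma~1.1]{GLP}): a congruence subgroup of index $d$ contains $\Gamma(N)$ for some $N=O(d)$.

\subsection{Systoles}
We quote the following lower bounds from \cite[Theorem~4.1]{BW}. For regular congruence coverings of large degree $d_i$ there are $a,\beta>0$ such that
\begin{equation}\label{eq:lower}
\absys_k(M_i)\ge a\log^k(d_i)\ \ (k\le r),\qquad \absys_k(M_i)\ge a\,d_i^{\beta}\ \ (k>r).
\end{equation}
All our upper bounds come from the next lemma.

\begin{lemma}\label{lem:flat}
Let $\Gamma'\le\Gamma$ contain semisimple elements $\gamma_1,\dots,\gamma_k$ that generate a free abelian group of rank $k$. Suppose that their eigenvalues $\lambda$ satisfy $|\log|\lambda||\le H$ in every complex embedding. Then $\absys_k(\Gamma'\backslash\XX)=O(H^k)$.
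\end{lemma}

\begin{proof}
The translation length of each $\gamma_j$ is $O(H)$ by \cite[Proposition~8.5]{PR09}. By the flat torus theorem \cite[II.7.1]{BH}, the group $Z=\langle\gamma_1,\dots,\gamma_k\rangle$ acts as a lattice of translations on a $k$-flat $\mathcal F\subset\XX$. The torus $Z\backslash\mathcal F$ has volume $O(H^k)$. Suppose its image in $\Gamma'\backslash\XX$ could be homotoped into a polyhedron of dimension $k-1$. Lifting the homotopy, we would find that the homotopy equivalence $Z\backslash\mathcal F\to Z\backslash\XX$ is zero on $k$-th homology, which is absurd.
\end{proof}

\subsection{Maximal tori}\label{sec:types}
Let $\Phi$ be the absolute root system of $\G$, with base $\Delta$, Weyl group $W$ and longest element $w_0$. Let $\tau:\Sigma_K\to\Aut\Delta$ be the $*$-action \cite{Tits}. The group $\G$ is an \emph{inner form} if $\tau$ is trivial. We write $\G^*$ for the quasi-split inner twist of $\G$, and a bar for adjoint groups and their maximal tori. The group $\G$ is obtained from $\G^*$ by twisting with a class $\xi\in H^1(K,\overline\G{}^*)$.

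A \emph{type} over a field $F\supset K$ is a continuous homomorphism $\phi:\Sigma_F\to\Aut\Phi$ with $\phi(\sigma)\in W\tau(\sigma)$ for all $\sigma$. It defines an $F$-torus $\T_\phi$ whose character group is the weight lattice of $\Phi$. An embedding $\T_\phi\to\G$ is \emph{admissible} if it identifies $\Phi$ with the root system of its image, and $\Delta$ with a base carrying its canonical labeling. We need three standard facts.

\begin{itemize}
\item[(T1)] Every $\T_\phi$ embeds admissibly over $F$ in the quasi-split group \cite{Gil,Rag}. By passing to the derived group, the same holds for quasi-split reductive groups.
\item[(T2)] Fix an admissible $j^*:\T=\T_\phi\to\G^*$. The $\overline\G(F)$-conjugacy classes of admissible $F$-embeddings $\T\to\G$ correspond bijectively to the elements of $H^1(F,\overline\T)$ that map to $\xi$, compatibly with extension of $F$. This holds because the admissible embeddings form a homogeneous space of $\overline\G$ with stabilizer $\overline\T$.
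\item[(T3)] If $v$ is finite and $\T_\phi$ is anisotropic over $K_v$, then $\T_\phi$ embeds admissibly in $\G$ over $K_v$. The same is true if $v$ is real and the involution $\phi(c_v)$ is \emph{fundamental}, that is, $W$-conjugate to $w_0\tau(c_v)$ \cite[\S10]{Kot}.
\end{itemize}

A point $u$ of a torus has \emph{level $N$} if $(\chi(u)-1)/N$ is an algebraic integer for every character $\chi$. In particular, all $\chi(u)$ are then units. Over a non-archimedean local field we use the same term, with integrality understood locally. We shall consider families of tori and points indexed by $N$, with a fixed character lattice and a varying Galois action. The points have \emph{height $O(\log N)$} if, for each $\chi$, we have $\log|\chi(u)|=O_\chi(\log N)$ in all complex embeddings.

\section{Orbital rank}\label{sec:rank}

For an archimedean place $v$ let $\Delta_v\subset\Delta$ be the set of distinguished (circled) vertices of the Tits index of $\G$ over $K_v$. Thus $\Delta_v=\Delta$ if $v$ is complex. The rank $r_v$ of $\G$ over $K_v$ is the number of orbits of $\Sigma_{K_v}$ in $\Delta_v$, and $r=\sum_v r_v$. We define
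$$r_*(v)=\#\{\text{orbits of $\Sigma_K$ in $\Delta$ that meet }\Delta_v\},\qquad r_*=\max_v r_*(v).$$
The total number of orbits of $\Sigma_K$ in $\Delta$ is denoted by $\ell_*$. It is the $K$-rank of $\G^*$.

\begin{table}[ht]
\centering
\def\arraystretch{1.2}
\begin{tabular}{l|l|l|l}
\hline
$\G(K_v)$ & Type of $\G$ over $K$ & $r_v$ & $r_*(v)$\\ \hline
$\SL_n(\R)$, $\SL_n(\C)$, $n\ge3$ & ${}^2\An_{n-1}$ & $n-1$ & $\lfloor n/2\rfloor$\\
$\SL_n(\HH)$, $n\ge3$ & ${}^2\An_{2n-1}$ & $n-1$ & $\lfloor n/2\rfloor$\\
$\SO(n,n)$, $\SO(2n,\C)$, $n\ge4$ & ${}^2\Dn_n$ & $n$ & $n-1$\\
$\SO(4,4)$, $\SO(8,\C)$ & ${}^{3,6}\Dn_4$ & $4$ & $2$\\
$\SO(5,3)$ & ${}^{6}\Dn_4$ & $3$ & $2$\\
$\En_{6(6)}$, $\En_6(\C)$ & ${}^2\En_6$ & $6$ & $4$\\
$\En_{6(-26)}$ & ${}^2\En_6$ & $2$ & $1$\\ \hline
\end{tabular}
\vskip1em
\caption{The cases in which $r_*(v)<r_v$.}\label{table}
\end{table}

\begin{prop}\label{prop:rank}
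\begin{enumerate}
\item We have $r_*(v)=r_v$ except in the cases of Table~\ref{table}.
\item We have $\max\{1,r_1\}\le r_*\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The two numbers differ exactly when two local orbits in $\Delta_v$ lie in the same global orbit. The table is obtained by inspecting the real indices in \cite{Tits}.

(2) Only $r_1\le r_*$ needs proof. By the definition of $r_1$ in \cite[Section~3]{BW}, there are $r_1$ commuting $K$-subgroups of type $\An_1$ which are split at every archimedean place $v$ with $r_v>0$. Fix such a $v$, and choose coroots $\lambda_1,\dots,\lambda_{r_1}$ of these subgroups defined over $K_v$. Each $\lambda=\sum a_j\lambda_j$ is defined over $K_v$, and its conjugacy class is defined over $K$. Hence the dominant cocharacter conjugate to $\lambda$ is $\tau$-invariant and vanishes on $\Delta\smallsetminus\Delta_v$. Such cocharacters span a space of dimension at most $r_*(v)$. Finitely many $W$-translates of this space cover the span of the $\lambda_j$, so $r_1\le r_*(v)$.
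\end{proof}

\subsection{Marked subsystems}\label{sec:marked}
Let $\Psi\subset\Phi$ be a root subsystem of full rank, not necessarily closed. Assume that its components have type $\An$ and that it has a $\tau$-stable base. A \emph{block} is an orbit of $\Sigma_K$ on the components. Choose a component in the block, say of type $\An_{n-1}$. Its stabilizer is $\Sigma_F$ for a finite extension $F/K$, and $\Sigma_F$ acts on its diagram through a character $\eps$ of order at most two. For $n=2$ we put $\eps=1$.

A \emph{marking} of the block consists of an archimedean place $w$ of $F$ and a form $J$ of $\SL_n$ over $F_w$ whose $*$-action is given by $\eps$. We attach to it the number
\begin{equation}\label{eq:s}
s=\begin{cases}
n-1\ \ (\eps=1),\qquad\lfloor n/2\rfloor\ \ (\eps\ne1), & J=\SL_n(\R)\text{ or }\SL_n(\C),\\
n/2-1\ \ (\eps=1),\quad\lfloor n/4\rfloor\ \ (\eps\ne1), & J=\SL_{n/2}(\HH),\\
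q, & J=\SU(n-q,q),\ q\le n/2,\ n\ge3.
\end{cases}
\end{equation}
Here $\SU(2)$ is regarded as $\SL_1(\HH)$.

Let $v$ be a real place of $K$. The element $\tau(c_v)$ preserves those components of a block that correspond to real places of $F$ over $v$, and it swaps the others in pairs. Suppose that all blocks are marked. An involution in $W(\Psi)\tau(c_v)$ is \emph{adapted} if
\begin{itemize}
\item[-] at each marked real place over $v$ it is the type of a maximally split maximal torus of $J$; and
\item[-] at each unmarked real place over $v$ it is fundamental.
\end{itemize}
These conditions determine it up to conjugacy under $W(\Psi)$. The marked subsystem is \emph{realizable} if, at every real place $v$ of $K$, the torus defined by an adapted involution embeds admissibly in $\G$ over $K_v$.

\begin{lemma}\label{lem:psi}
There is a realizable marked subsystem whose numbers $s$ add up to $r_*$.
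\end{lemma}

\begin{proof}
Fix $v$ with $r_*(v)=r_*$. All marked places will lie over $v$. In each case below the longest element of $W(\Psi)$ equals $w_0$. Hence at a real place other than $v$ the adapted involutions are fundamental, and (T3) applies. It remains to deal with $v$.

{\bf 1.} For type $\An$ take $\Psi=\Phi$ and $J=\G(K_v)$.

{\bf 2.} Suppose that $\Phi$ has type $\Bn$, $\mathrm C$, $\En_7$, $\En_8$, $\mathrm F_4$ or $\mathrm G_2$, so that $\Aut\Phi=W\ni-1$. Let $\sigma$ be the type of a maximally split maximal torus over $K_v$, with $\sigma=1$ if $v$ is complex. Every involution in $W$ is a product of reflections in mutually orthogonal roots \cite[Lemma~5]{Car}. Applying this to $\sigma$ and to $-\sigma$, we get an orthogonal basis of roots, of which $r_v$ are fixed by $\sigma$ and the others are negated. Let $\Psi$ be the corresponding sum of copies of $\An_1$. Mark the fixed roots by $\SL_2(K_v)$ and the others by $\SU(2)$. For real $v$ the adapted involution is $\sigma$, and in both cases $\sum s=r_v$.

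{\bf 3.} For $\Dn_n$ with $n\ge4$, take $\Psi=\Dn_2^{\lfloor n/2\rfloor-1}+\Dn_a$ in consecutive coordinates, where $a=2$ for even $n$ and $a=3$ for odd $n$. Recall that $\Dn_2=2\An_1$ and $\Dn_3=\An_3$. For $\En_6$, take $\Psi=\An_5+\An_1$, where $\An_1$ is given by the highest root. In both cases the standard base of $\Psi$ is stable under all of $\Aut\Delta$. This includes triality: for $\Dn_4$ the base consists of the highest root and the three outer simple roots.

If $v$ is complex, mark every block at a place over $v$. Then $\sum s$ is the number of orbits of $\Sigma_K$ on the base of $\Psi$. This is the dimension of the $\tau$-fixed subspace, so it equals $\ell_*=r_*(v)$.

If $v$ is real, then $\G(K_v)$ contains a subgroup with root system $\Psi$ from the following list (see \cite{Ber} for $\En_6$):
\begin{align*}
\SO(2n-q,q)&\supset\SO(2,2)^b\times\SO(4)^{b'}\times\SO(2a-q',q'),\\
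\SO^*(2n)&\supset\SO^*(4)^{\lfloor n/2\rfloor-1}\times\SO^*(2a),\\
\En_{6(6)}&\supset\SL_6(\R)\times\SL_2(\R),\qquad\ \En_{6(2)}\supset\SU(3,3)\times\SL_2(\R),\\
\En_{6(-14)}&\supset\SU(4,2)\times\SU(2),\qquad \En_{6(-26)}\supset\SL_3(\HH)\times\SU(2).
\end{align*}
In the first line $q\le n$, $b+b'=\lfloor n/2\rfloor-1$, $2b+q'=q$, and $b$ is as large as possible. Since $\Aut\Delta$ preserves $\Psi$, we can identify the root system of the subgroup with $\Psi$ compatibly with the labeling of $\Delta$. Mark each block by a factor of this subgroup for which $s$ is largest. By (T3) applied to the unmarked factors, an adapted torus embeds in the subgroup, and hence in $\G$.

It remains to count. For $\En_6$, formula \eqref{eq:s} gives $r_*(v)$ in each of the four cases. For $\Dn_n$ with $n\ge5$ we use
$$\SO^*(4)=\SL_2(\R)\times\SU(2),\qquad\SO^*(6)=\SU(3,1),$$
together with the fact that $\SO(6-q',q')$ is $\SU(4)$, $\SL_2(\HH)$, $\SU(2,2)$, $\SL_4(\R)$ for $q'=0,1,2,3$. Each factor in the list then contributes its real rank, with one exception: a split last factor contributes one less if $\G$ is an outer form. This agrees with Table~\ref{table}.

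For $\Dn_4$ there are $\ell_*$ blocks, and a block has $s=1$ exactly when it has a non-compact factor. If $r_v=1$, there is one such block. If $r_v=2$, the non-compact factors belong to the highest root and to one outer root, so there are two. If $r_v\ge3$, all factors are non-compact. Thus $\sum s=\min\{r_v,\ell_*\}=r_*(v)$.
\end{proof}

\section{Tori with small units}\label{sec:units}

We begin with the simplest instance of the construction.

\begin{example}\label{ex}
Let $A$ be the sum of $\mathrm{diag}(N,2N,\dots,nN)$ and the permutation matrix of an $n$-cycle. Its characteristic polynomial is $\prod_j(x-jN)-1$, so the matrices $A-jN$ all have the same determinant $\pm1$. Hence
$$\gamma_j=(A-jN)(A-nN)^{-1}=1+(n-j)N(A-nN)^{-1},\qquad 1\le j<n,$$
are commuting elements of $\SL_n(\Z)$ congruent to $1$ modulo $N$. Their entries are bounded by a power of $N$, and for large $N$ they are independent by part~5 of the next proof. So the quotient of level $N$ contains a compact flat of dimension $n-1$ and volume $O(\log^{n-1}N)$. For $n=3$, the existence of such tori was raised as a question, and considered unlikely, in \cite[Section~4.4]{BW}.
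\end{example}

Let $(F,n,\eps)$ be a block, and let $P\in F[x]$ be monic and separable of degree $n$. The action on the roots of $P$ is a homomorphism $\pi_P:\Sigma_F\to S_n$. Let $\T_P$ be the $F$-torus with character group $\Z^n/\Z(1,\dots,1)$ and Galois action $\eps\pi_P$. Put $L=F[x]/(P)$. If $\eps=1$, then $\T_P(F)$ is the group of elements of norm one in $L$. Otherwise $\eps$ defines a quadratic field $E=F(\sqrt D)$ with $D\in\cO_F$, and
$$\T_P(F)=\{u\in L\otimes_FE:\ u\bar u=1,\ N_{L\otimes E/E}(u)=1\}.$$
In both cases the basic characters are the values of $u$ at the roots of $P$.

\begin{lemma}\label{lem:poly}
Let $(w,J)$ be a marking of the block, with number $s$, and let $S$ be a non-empty finite set of finite places of $F$. For every $N\ge2$ there is a polynomial $P$ such that:
\begin{enumerate}
\item $\T_P$ is anisotropic at every place in $S$;
\item $\T_P$ is fundamental at every real place other than $w$, and if $w$ is real, it has the type of a maximally split maximal torus of $J$ at $w$;
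\item $\T_P(F)$ contains $s$ multiplicatively independent elements of level $N$ and height $O(\log N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} \emph{The family.} Put $f=2$ if $J=\SL_{n/2}(\HH)$, and $f=1$ otherwise. Put $m=n/f$ and $h=\lfloor m/2\rfloor$. If $\eps=1$, then $s=m-1$, and we set
$$Q_t(x)=\prod_{j=1}^m(x-jt).$$
If $\eps\neq1$, then $s\le h$, with equality unless $J$ is unitary, and we set
$$Q_t(x)=(x-b_0)^{m-2h}\prod_{j=1}^s\big((x-b_j)^2-j^2Dt^2\big)\prod_{j=s+1}^h(x-b_j)^2.$$
We shall take $P=P_t=R(Q_t(x))$, where $R\in F[y]$ is monic of degree $f$. The polynomial $R$ and the numbers $b_j\in F$ will not depend on $N$.

\medskip

{\bf 2.} \emph{Choice of $R$ and $b_j$.} For $v\in S$ let $E_v$ be the extension of $F_v$ defined by $\eps$. There is a uniformizer $\varpi$ of $F_v$ such that $x^n-\varpi$ is irreducible over $E_v$. If $E_v/F_v$ is trivial or unramified, this is Eisenstein's criterion. Otherwise choose $\varpi$ so that $E_v\ne F_v(\sqrt\varpi)$. Then $\varpi$ is a non-square of valuation $2$ in $E_v$. So it is not a $p$-th power for any prime $p$, and it is not in $-4E_v^4$, where all valuations are divisible by $4$. Irreducibility follows from Capelli's criterion.

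By weak approximation, choose $R$ and the $b_j$ sufficiently close to the following local data.
\begin{itemize}
\item[-] At $v\in S$, take $b_j=0$ and $R=y^f-\varpi$. Then $P_0$ is close to $x^n-\varpi$, and so is irreducible over $E_v$.
\item[-] At a real $v$ with $\eps(c_v)=1$, take $b_j=0$ and $R=y^f+1$. Then $P_0$ is close to $x^n+1$, and so has at most one real root.
\item[-] At a real $v$ with $\eps(c_v)=-1$, take $b_j=j$, and let $R$ have $f$ distinct small positive roots. For small $\rho>0$ the equation $Q_0(x)=\rho$ has two real solutions near each $b_j$ with $j\ge1$, and one more near $b_0$ if $m$ is odd. So $P_0$ has $n$ distinct real roots.
\end{itemize}
Note that $R(0)\ne0$. All three conclusions persist for $P_t$ if $t$ is small at $v$. The first implies that $\T_{P_t}$ is anisotropic at $v$. The other two say that it is fundamental at $v$.

\medskip

{\bf 3.} \emph{Choice of $t$.} By Minkowski's theorem there is a non-zero $\omega\in\cO_F$ with $|\omega|_v\le1/2$ at all archimedean $v\ne w$. The product formula gives $|\omega|_w\ge1$. Let $N_0$ be a fixed, sufficiently large and divisible integer, and put
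$$t=N_0N\omega^i,\qquad i=\lceil2\log_2(N_0N)\rceil.$$
Then $t$ is as small as we wish at $S$ and at all archimedean places other than $w$, while $N_0N\le|t|_w\le N^{O(1)}$. This proves (1), and it proves (2) away from $w$.

\medskip

{\bf 4.} \emph{The place $w$.} Fix a complex embedding of $\overline F$ over $w$. Call a root $a$ of $Q_t$ \emph{isolated} if it is simple and its distance from every other root is $\asymp|t|$. Let $m\ge2$, and let $\rho$ be a root of $R$. Rouch\'e's theorem on the circle $|x-a|=1$ shows that $Q_t-\rho$ has exactly one root $\theta_a$ inside it. From $Q_t(\theta_a)=\rho$ we get
\begin{equation}\label{eq:root}
|\theta_a-a|\asymp|t|^{1-m}.
\end{equation}

Now let $w$ be real. If $J=\SL_n(\R)$, all roots of $Q_t$ are real and isolated, so $P$ has $n$ real roots. If $J=\SL_{n/2}(\HH)$, then $R$ has no real roots, so $P$ has none either. Let $J=\SU(n-q,q)$, so that $D<0$ and $R=y-\rho$ with $\rho>0$. For $q=0$ we have $P=P_0$, which has $n$ real roots. For $q>0$, the isolated roots $b_j\pm jt\sqrt D$ give $2q$ non-real roots of $P$. For $j>q$ the polynomial $P$ is negative at $b_j$ and positive at $b_j\pm\frac13$. If $n$ is odd, it also changes sign between $b_0$ and $b_0+\frac13$. Hence the other $n-2q$ roots are real. In each case we have the type required in (2).

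\medskip

{\bf 5.} \emph{The units.} For $1\le j\le s$ define two roots of $Q_t$ by
$$(a_j,a_j')=(jt,\,mt)\ \text{ if }\eps=1,\qquad(a_j,a_j')=(b_j+jt\sqrt D,\ b_j-jt\sqrt D)\ \text{ if }\eps\ne1.$$
Let $\theta$ be the class of $x$ in $L$, and put
$$u_j=\frac{\theta-a_j}{\theta-a_j'}.$$
Since $P(a_j)=P(a_j')=R(0)\neq0$, the element $u_j$ has norm one. If $\eps\ne1$, we also have $u_j\bar u_j=1$. Thus $u_j\in\T_P(F)$.

Let $a$ be $a_j$ or $a'_j$. The polynomial $P(x+a)$ has the fixed constant term $R(0)$. Its coefficients have a common denominator independent of $t$, and all their conjugates have size $N^{O(1)}$. Hence $N_0/(\theta-a)$ is integral for a suitable fixed $N_0$, and its conjugates have size $N^{O(1)}$. Now
$$u_j-1=\frac{a_j'-a_j}{\theta-a_j'},\qquad u_j^{-1}-1=\frac{a_j-a_j'}{\theta-a_j},$$
and $a_j-a_j'$ is divisible by $t$. Therefore $u_j$ has level $N$ and height $O(\log N)$.

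Finally, the roots $a_1,\dots,a_s$ are isolated at $w$. By \eqref{eq:root},
$$\log|u_j(\theta_{a_i})|=-m\,\delta_{ij}\log|t|+O(1),\qquad1\le i,j\le s.$$
For large $N_0$ this matrix is invertible, so the $u_j$ are independent.
\end{proof}

\begin{prop}\label{prop:tori}
Let $S$ be a non-empty finite set of finite places of $K$. Let $\Psi$ be a realizable marked subsystem whose numbers $s$ add up to $k$. For every $N\ge2$ there is a type $\phi$ over $K$ such that:
\begin{enumerate}
\item $\T_\phi$ is anisotropic at every place in $S$;
\item $\T_\phi$ embeds admissibly in $\G$ at every real place;
\item $\T_\phi(K)$ contains $k$ independent elements of level $N$ and height $O(\log N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:poly} to each block, using the places of $F$ over $S$. On the chosen component, $\eps\pi_P$ agrees with $\tau$ modulo the Weyl group $S_n$. Induce these representations from $\Sigma_F$ to $\Sigma_K$ and add them over the blocks. The result is a homomorphism $\phi$ with $\phi(\sigma)\in W(\Psi)\tau(\sigma)$, and so it is a type. At each real place $v$ the involution $\phi(c_v)$ is adapted, which gives (2). The weight lattice of $\Phi$ is contained in that of $\Psi$. This inclusion defines an isogeny $\prod\Res_{F/K}\T_P\to\T_\phi$, which gives (1) and (3).
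\end{proof}

\section{Embeddings in congruence subgroups}\label{sec:embed}

From now on $S$ is a fixed non-empty finite set of finite places of $K$ with the following property. For each finite $v\notin S$, the residue characteristic does not divide $|W|$, and the integral model $\cG$ of $\G$ is reductive over $\cO_v$. In particular, $\G$ is quasi-split and $\tau$ is unramified at $v$. Let $U_v(N)\le\G(\cO_v)$ be the kernel of reduction modulo $N$, and let $U(N)=\prod_vU_v(N)$.

\begin{lemma}\label{lem:local}
There is an integer $e_0\ge1$ with the following property. Let $v$ be a finite place, let $N\ge1$, and let $\T=\T_\phi$ for a type $\phi$ over $K_v$, with $\T$ anisotropic if $v\in S$. Then there is an admissible $K_v$-embedding $j:\T\to\G$ such that
$$j(u)^{|W|}\in U_v(N)\quad\text{for all $u\in\T(K_v)$ of level $e_0N^2$.}$$
For $v\in S$, every admissible $K_v$-embedding has a $\G(K_v)$-conjugate with this property.
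\end{lemma}

\begin{proof}
{\bf 1.} Let $v\in S$. An admissible embedding exists by (T3). There are finitely many $\G(K_v)$-conjugacy classes of maximal tori \cite[\S6.4]{PlR}. Fix a representative of each class, and a matrix over $\overline{K}_v$ that diagonalizes it. It suffices to take $e_0$ divisible enough to absorb the denominators of these matrices and their inverses.

\medskip

{\bf 2.} Let $v\notin S$. The image $I$ of the inertia group under $\phi$ lies in $W$, so $\T$ splits over a tame extension. We use the Moy--Prasad filtrations \cite{MP}, with the valuation of $K_v$ normalized to have value group $\Z$. A tame maximal torus $\T$ of a reductive group $\mathrm L$ determines a point $x$ in the reduced building of $\mathrm L$ over $K_v$ with the following property (see \cite{Adl} and \cite[\S\S1--2]{Yu}):
\begin{equation}\label{eq:MP}
\mathrm{ord}(\chi(u)-1)\ge a>0\ \text{ for all }\chi\quad\Longrightarrow\quad u\in\mathrm L(K_v)_{x,a}\qquad(u\in\T(K_v)).
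\end{equation}

Suppose that $a=\mathrm{ord}_v(N)\ge1$. Embed $\T$ in $\G$ by (T1). After conjugation, $x$ lies in a closed alcove containing the hyperspecial vertex $x_0$ of $\cG$. Then $|\alpha(x-x_0)|\le1$ for every absolute root $\alpha$. An element of level $N^2$ therefore lies in
$$\G(K_v)_{x,a+1}\subset\G(K_v)_{x_0,a}=U_v(N).$$

\medskip

{\bf 3.} Suppose that $v\notin S$ and $v\nmid N$. Let $\mathrm A\subset\T$ be the subtorus whose rational cocharacter space is the fixed space $Y$ of $I$. It is unramified. The endomorphism $\nu=\sum_{g\in I}g$ maps $\T$ to $\mathrm A$ and is defined over $K_v$. For an element $u$ all of whose character values are units, write
$$u^{|I|}=\nu(u)\,u_+.$$
Inertia acts trivially on the residue field, so every $\chi(u_+)$ is congruent to $1$ modulo the maximal ideal. We shall find $j$ that sends both factors into $\cG(\cO_v)$.

Let $\Phi_Y$ be the system of roots vanishing on $Y$, and choose a base of it. Its Weyl group $W_Y$ is the pointwise stabilizer of $Y$ in $W$, so it contains $I$. The image of $\phi$ preserves $\Phi_Y$. Hence we can write $\phi(\sigma)\in W_Y\phi_0(\sigma)$, where $\phi_0(\sigma)$ preserves the chosen base. Then $\phi_0$ is an unramified type that agrees with $\phi$ on $Y$.

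By Lang's theorem and Hensel's lemma, $\T_{\phi_0}$ embeds admissibly as a maximal torus of $\cG$ over $\cO_v$. In this way $\mathrm A$ extends to a subtorus $\mathcal A$ of $\cG$. Its centralizer $\mathcal L$ is a reductive $\cO_v$-group. The generic fiber $\mathrm L$ is quasi-split, with root system $\Phi_Y$ and $*$-action $\phi_0$. By (T1) for $\mathrm L$, there is an admissible embedding $j:\T\to\mathrm L\subset\G$ which is the identity on $\mathrm A$.

Conjugate $j$ by an element of $\mathrm L(K_v)$ so that the point $x$ lies in a closed alcove containing the vertex of $\mathcal L$. This does not move $\mathrm A$. By \eqref{eq:MP}, the element $j(u_+)$ lies in $\mathrm L(K_v)_{x,0+}$. This group is contained in the Iwahori subgroup of the alcove, and hence in $\mathcal L(\cO_v)$. The element $j(\nu(u))$ lies in the maximal compact subgroup $\mathcal A(\cO_v)$ of $\mathrm A(K_v)$. Thus $j(u)^{|I|}\in\cG(\cO_v)=U_v(N)$.
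\end{proof}

\begin{prop}\label{prop:embed}
There is an integer $e\ge1$, depending only on $\G$ and $\Gamma$, with the following property. Let $\phi$ be a type over $K$ such that $\T=\T_\phi$ is anisotropic at every place in $S$ and embeds admissibly in $\G$ at every real place. If $u_1,\dots,u_k\in\T(K)$ have level $eN^2$, then there is a $K$-embedding $j:\T\to\G$ with $j(u_i)^e\in\Gamma(N)$ for all $i$.
\end{prop}

\begin{proof}
{\bf 1.} Let $\overline U$ be a compact open subgroup of $\overline\G(\mathbb A_f)$ that normalizes every $U(N)$. We may use $\overline\cG(\cO_v)$ for $v\notin S$ and the image of $\G(\cO_v)$ for $v\in S$. By finiteness of the class number \cite[Theorem~5.1]{PlR}, the group $\overline\G(\mathbb A_f)$ is a finite union of double cosets $\overline U h_l\overline\G(K)$. Choose an integer $c$ such that
$$h_l^{-1}U(cN)h_l\subset U(N)\quad\text{for all $l$ and $N$},$$
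and put $e=e_0c^2\cdot|W|\cdot[\G(\cO):\Gamma]!$.

For each finite $v$, Lemma~\ref{lem:local} gives an admissible $j_v$ with $j_v(u_i)^{|W|}\in U_v(cN)$. At the archimedean places choose any admissible $j_v$. Fix an admissible $K$-embedding $j^*:\T\to\G^*$, and let $\eta_v\in H^1(K_v,\overline\T)$ be the class of $j_v$ given by (T2).

For almost all $v$ the elements $j^*(u_i)$ are integral, and Lang's theorem gives an isomorphism $\psi_v:\G^*\to\G$ over $\cO_v$ in the given inner class. At these places we take $j_v=\psi_vj^*$. Thus $\eta_v$ is trivial for almost all $v$.

\medskip

{\bf 2.} For a connected reductive $K$-group $\mathrm H$, let $A(\mathrm H)$ be the torsion subgroup of the coinvariants $\pi_1(\mathrm H)_{\Sigma_K}$. Define $A_v(\mathrm H)$ in the same way using $\Sigma_{K_v}$. There are functorial maps $H^1(K_v,\mathrm H)\to A_v(\mathrm H)$, which are bijective for finite $v$, and the sequence
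\begin{equation}\label{eq:Kot}
H^1(K,\mathrm H)\longrightarrow\bigoplus_vH^1(K_v,\mathrm H)\longrightarrow A(\mathrm H)
\end{equation}
is exact (\cite[1.2 and 2.6]{Kot}, \cite{Bor}).

Fix $v_0\in S$. Since $\T$ is anisotropic at $v_0$, the local and global coinvariants of its cocharacter lattice are finite. Therefore $A_{v_0}(\T)\to A(\T)$ is onto, and
$$A(\T)\to A(\overline\T)\to A(\overline\G{}^*)$$
is exact.

The classes $\eta_v$ map to the localizations of the global class $\xi$. So their sum in $A(\overline\T)$ maps to zero in $A(\overline\G{}^*)$, and hence it comes from $H^1(K_{v_0},\T)$. Subtracting the corresponding class from $\eta_{v_0}$, we make the sum zero. This does not change the image of $\eta_{v_0}$ in $H^1(K_{v_0},\overline\G{}^*)$, because $A_{v_0}(\T)$ maps to zero in $A_{v_0}(\overline\G{}^*)$.

By \eqref{eq:Kot}, the modified family comes from a class $\eta\in H^1(K,\overline\T)$. The image of $\eta$ in $H^1(K,\overline\G{}^*)$ agrees with $\xi$ at every place. By the Hasse principle for adjoint groups \cite[Theorem~6.22]{PlR}, it equals $\xi$. Now (T2) gives an admissible $K$-embedding $j:\T\to\G$ that is $\overline\G(K_v)$-conjugate to $j_v$ for every $v\ne v_0$.

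\medskip

{\bf 3.} At $v_0$ we apply the last assertion of Lemma~\ref{lem:local}. The elements $j(u_i)$ are integral at almost all places. So there is $g\in\overline\G(\mathbb A_f)$ with
$$g\,j(u_i)^{|W|}g^{-1}\in U(cN)\quad\text{for all }i.$$
Write $g=\kappa h_l\gamma$ with $\kappa\in\overline U$ and $\gamma\in\overline\G(K)$. Then $\gamma j(u_i)^{|W|}\gamma^{-1}$ lies in $\G(K)\cap U(N)$, and its $[\G(\cO):\Gamma]!$-th power lies in $\Gamma(N)$. The conjugate of $j$ by $\gamma$ is the required embedding.
\end{proof}

\section{Growth of absolute systoles}\label{sec:absys}

Together with the lower bounds \eqref{eq:lower} and Proposition~\ref{prop:rank}, the next theorem implies Theorem~\ref{thmA}, Corollary~\ref{corB} and Theorem~\ref{thmC}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact irreducible arithmetic manifold of real rank $r$ and orbital rank $r_*$. There are positive constants $b$ and $C$, depending on $M$, with the following properties.
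\begin{itemize}
\item[(i)] Every congruence covering $M'\to M$ of degree $d\ge2$, regular or not, satisfies
$$\absys_k(M')\le b\log^k(d)\qquad\text{for }1\le k\le r_*.$$
\item[(ii)] There are levels $N_1\mid N_2\mid\cdots$, with every positive integer dividing some $N_i$, such that the coverings $M_i=\Gamma(N_i)\backslash\XX$, of degrees $d_i$, satisfy
$$\absys_k(M_i)\le(\log d_i)^{C\log\log\log d_i}\qquad\text{for }1\le k\le r.$$
\end{itemize}
Both bounds are given by immersed totally geodesic flat tori.
\end{theorem}

\begin{proof}
{\bf 1.} By the level versus index lemma, $\pi_1(M')$ contains $\Gamma(N)$ for some $N=O(d)$. Apply Proposition~\ref{prop:tori} at level $eN^2$ to the subsystem of Lemma~\ref{lem:psi}, with the set $S$ fixed in Section~\ref{sec:embed}. We obtain a torus with $r_*$ independent elements $u_i$ of level $eN^2$ and height $O(\log N)$. By Proposition~\ref{prop:embed}, it embeds in $\G$ so that $\gamma_i=j(u_i)^e$ lies in $\Gamma(N)$. The $\gamma_i$ are semisimple, commute and are independent. Their eigenvalues are values of finitely many fixed characters at the $u_i$, so the logarithms of their absolute values are $O(\log N)$. Lemma~\ref{lem:flat}, applied to any $k$ of them, proves (i).

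\medskip

{\bf 2.} By \cite{PRag}, the group $\Gamma$ contains semisimple elements $\gamma_1,\dots,\gamma_r$ generating a free abelian group of rank $r$. Let $L\supset K$ be a Galois extension of $\Q$ over which they are diagonalizable. Their eigenvalues are units. Hence $\gamma_j^{p-1}\in\Gamma(p)$ for all but finitely many primes $p$ that split completely in $L$.

We use \cite[Theorem~4.1]{Gra}, which provides $0<\eta<1$, depending on $L$, with the following property. Let $x$ be large, and let $Q$ be a squarefree integer whose prime factors $q$ satisfy
$$q\le x^{(1-\eta)/2},\qquad\sum_{q\mid Q}\frac1q\le\frac{1-\eta}{32[L:\Q]}.$$
Then for some positive integer $\kappa\le x^{1-\eta}$ there are at least
$$\frac{\#\{a\mid Q:\ a\le x^\eta\}}{8[L:\Q]\log x}$$
primes of the form $a\kappa+1$, with $a\mid Q$, that split completely in $L$.

Let $Q$ be the product of the primes in $(y,2y]$, and put $x=Q^{1/\eta}$. The hypotheses hold for large $y$, and $Q$ has $\gg\log x/\log\log x$ prime factors. So for some constant $c>0$ there are at least $\exp(c\log x/\log\log x)$ completely split primes $p$ such that $p-1$ divides $n=\kappa Q\le x$. Let $N$ be their product, with the finitely many exceptional primes omitted. Then $\gamma_j^n\in\Gamma(N)$ for all $j$. Moreover $\log\log N\gg\log x/\log\log x$, and therefore
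$$\log x\ll\log\log N\cdot\log\log\log N.$$

Suppose that $N_{i-1}$ has been chosen, starting from $N_0=1$. Pick $n'$ with $\gamma_j^{n'}\in\Gamma(iN_{i-1})$ for all $j$, take $y$ so large that $x\ge n'$, and put $N_i=\mathrm{lcm}(N,iN_{i-1})$. Then $\gamma_j^{nn'}\in\Gamma(N_i)$ and $nn'\le x^2$. Lemma~\ref{lem:flat} gives $\absys_k(M_i)=O(x^{2k})$. Since $\log N\le\log N_i\asymp\log d_i$, this proves (ii).
\end{proof}

We close with two remarks on the range of dimensions.

\subsection{}\label{rem:products}
When $\XX$ is reducible, one can sometimes pass beyond $r_*$ by marking different blocks at different places. For example, if $\G$ has type $\Bn_\ell$, then Theorem~\ref{thmA} holds for all $k\le\min\{r,\ell\}$.

To see this, let $\Psi$ consist of the short roots $\pm e_1,\dots,\pm e_\ell$. Choose disjoint sets $I_v\subset\{1,\dots,\ell\}$ with $|I_v|\le r_v$ and of total size $\min\{r,\ell\}$. Mark $e_i$ by $\SL_2(K_v)$ if $i\in I_v$. If any roots remain, then $K$ is totally real, and we mark them by $\SU(2)$ at any archimedean place. At a real place $v$ the adapted torus is $\SO(1,1)^{|I_v|}\times\SO(2)^{\ell-|I_v|}$, which embeds in $\SO(2\ell+1-r_v,r_v)$. So $\Psi$ is realizable, and part~1 of the proof applies unchanged.

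In particular, Gromov's prediction holds for all compact irreducible arithmetic quotients of $(\Hy^{2\ell})^r$ with $r\le\ell$, although here $r_1\le r_*=1$.

\subsection{}\label{rem:barrier}
No one-parameter polynomial family of tori can supply more than $\ell_*$ units. More precisely, let $\phi$ be a type over $K(t)$. Consider the group of all $u\in\T_\phi(K(t))$ such that every $\chi(u)$ is integral over $K[t]$. We claim that, modulo the elements with constant character values, it has rank at most $\ell_*$.

Fix a valuation of $\overline{K(t)}$ over $t=\infty$, and send $u$ to the rational cocharacter $\chi\mapsto\mathrm{ord}\,\chi(u)$. If the image is zero, the functions $\chi(u)$ have no poles and are constant. The image is always fixed by the decomposition group, which maps onto $\Sigma_K$. So its dominant $W$-conjugate is $\tau$-invariant. The $\tau$-invariant cocharacters form a space of dimension $\ell_*$, and the claim follows as in Proposition~\ref{prop:rank}.

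We have $r_*=\ell_*$ for products of hyperbolic planes, and in all rows of Table~\ref{table} except those of $\SL_n(\HH)$ and $\En_{6(-26)}$. In these cases Theorem~\ref{thmA} reaches the limit of such families. This gives no lower bound for the systole, but it suggests that the oscillation proposed in \cite{BW} should be sought above $\ell_*$. By Theorem~\ref{thmC}, a negative answer to the following question with power growth along some levels would establish it.

\begin{question*}
Let $M$ be a compact irreducible quotient of $\Hy^2\times\Hy^2$. Is $\absys_2(\Gamma(p)\backslash\XX)$ bounded by a power of $\log p$ as $p$ runs through the primes?
\end{question*}

\end{document}
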